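\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand\dem{\noindent\textbf{Proof: }}
\newcommand\Def{\noindent\textbf{Definition: }}
\newcommand\rem{\noindent\textbf{Remark: }}
\newcommand\step[1]{\medskip\noindent$\bullet$ \textit{#1:}}
\newcommand\T{\mathbb{T}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\g{\mathcal{G}}
\newcommand\om[1]{\langle #1,\omega\rangle}

\title{A short proof of almost reducibility for finitely differentiable quasi-periodic cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract:} We give a short, self-contained proof of Chavaudret's theorem that a $C^k$ quasi-periodic cocycle with diophantine frequency, close to a constant, is almost reducible with a loss of derivatives independent of $k$. The proof iterates one explicit change of variables, estimated in a Fourier norm with weight $(1+|m|/N)^s$. It uses no analytic approximation and no implicit function theorem, and it covers all the groups of the original statement. Reducibility of $SL(2,\R)$ cocycles with diophantine or rational rotation number follows from the same estimates.

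\section{Introduction}

Let $\omega\in\R^d$ be rationally independent and let $U$ be a continuous matrix-valued function on $\T^d=\R^d/\Z^d$. The quasi-periodic cocycle of $U$ is the solution $X$ of
\begin{equation}
\frac{d}{dt}X^t(\theta)=U(\theta+t\omega)X^t(\theta),\qquad X^0(\theta)=Id.
\end{equation}
A linear change of variables $Z$, defined on the double torus $2\T^d=\R^d/2\Z^d$, replaces $U$ by its \textit{conjugate}
\begin{equation}
U^Z=Z^{-1}UZ-Z^{-1}\partial_\omega Z,
\end{equation}
where $\partial_\omega$ is the derivative along $\omega$. One calls $U$ \textit{reducible} if it has a constant conjugate, and \textit{almost reducible} in $C^r$ if it has conjugates, by $C^r$ maps, at arbitrarily small $C^r$ distance from the constants. When $U$ has values in the Lie algebra $\g$ of a group $G$, we require $Z$ to have values in $G$.

\bigskip\noindent
Suppose that $\omega$ is diophantine and that $U=A+F$ with $A$ constant and $F$ small. The earlier results closest to our subject are the following.
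\begin{itemize}
\item For analytic $F$, almost reducibility is due to Eliasson \cite{El92,El01}, and on a fixed strip to Chavaudret \cite{C2}. For $C^\infty$ results, see \cite{K,FK}.
\item For $F$ of class $C^k$, it is the main theorem of Chavaudret's paper \cite{C}. The proof approximates $F$ by analytic functions, following \cite{Z}, and applies the inductive step of \cite{C2} to the approximations.
\item For discrete-time $SL(2,\R)$ cocycles, a shorter scheme with better estimates was given by Cai, Chavaudret, You and Zhou \cite{CCYZ} and refined in \cite{CG,CLW,CLSW}. It also goes through analytic approximation. Its inductive step has a resonant and a non-resonant case, and relies on a nonlinear elimination lemma of Hou and You \cite{HY}, proved in \cite{CCYZ} by an implicit function theorem.
\end{itemize}

\noindent
Our purpose is to prove the theorem of \cite{C} directly. Throughout, $G$ is one of $GL(n,\C)$, $U(n)$, $SL(2,\C)$, $SL(2,\R)$, $O(2)$, with $n=2$ in the last three cases, and $\kappa,\tau$ are the diophantine constants of $\omega$ in \eqref{dc} below.

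\begin{thm}\label{main}
There are integers $k_0,D$, depending only on $n,d,\tau$, with the following property. For $A\in\g$ and $k\geq k_0$ there is $\epsilon_0>0$, depending only on $n,d,\kappa,\tau,k,\|A\|$, such that for every $F\in C^k(\T^d,\g)$ with $\|F\|_k\leq\epsilon_0$:
\begin{enumerate}
\item $A+F$ is a limit in $C^{k-D}(\T^d,\g)$ of reducible functions;
\item $A+F$ is almost reducible in $C^{k-D}$.
\end{enumerate}
\end{thm}

\noindent
Theorem 1.1 of \cite{C} asserts that some conjugate $\bar A_\infty=(A+F)^{Z_\infty}$, with $Z_\infty\in C^{k-D}(\T^d,G)$, is a $C^{k-D}$ limit of reducible functions. Item 1 gives this with $Z_\infty=Id$. We also obtain the application made in \cite{C} to the fibered rotation number $\rho$.

\begin{thm}\label{rot}
In Theorem \ref{main}, let $G=SL(2,\R)$ and $\rho=\rho(A+F)$. Suppose that either $\rho=2\pi\om{m_0}$ for some $m_0\in\frac12\Z^d$, or
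\begin{equation}\label{dcrho}
\exists\kappa'>0,\ \forall m\in\tfrac12\Z^d\setminus\{0\},\qquad |\rho-2\pi\om{m}|\geq\kappa'|m|^{-\tau}.
\end{equation}
Then $A+F$ is reducible by a map in $C^{k-D}(2\T^d,SL(2,\R))$. If \eqref{dcrho} holds, or if $m_0\in\Z^d$, this map can be chosen to be defined on $\T^d$.
\end{thm}

\noindent
In the arXiv version of \cite{C}, condition \eqref{dcrho} is written for $m\in\Z^d$, but the proof applies it to vectors of $\frac12\Z^d$. The remark at the end of Section \ref{secrot} shows that the half-integer vectors cannot be left out.

\bigskip\noindent
The proof of Theorem \ref{main} rests on two choices. The first is the norm $|\cdot|_N$ with weight $(1+|m|/N)^s$, where $s=k-d-1$ is fixed and only $N$ varies. It is an algebra norm. When $N$ is increased to $M$, the modes beyond $M$ gain a factor of order $(N/M)^s$, while a rotation of frequency $O(M)$ has bounded norm. So increasing $N$ does for $C^k$ functions what shrinking the strip does for analytic ones, and no approximation or interpolation is needed.

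The second choice is to solve the linearized equation once, and only afterwards to rotate the resonant terms into constants. We never need the rotated matrix to be non-resonant, so resonances are examined at a single scale, in every dimension $n$. An error of size $\epsilon$ at scale $N$ becomes an error of size
$$M^a\big(\epsilon^2+(N/M)^s\epsilon\big)$$
at scale $M$, with $a$ independent of $s$. For $M=N^{3/2}$ this propagates the bound $\epsilon\leq N^{3a-s}$, which gives a loss of derivatives independent of $k$. We have not tried to make this loss small; for $SL(2,\R)$, much better values are found in \cite{CLW}.

\bigskip\noindent
Several ingredients come from earlier work. Removing a resonance by a rotation goes back to Moser and P\"oschel \cite{MP} and Eliasson \cite{El92}. Rotating after the non-resonant terms have been treated is the order used in \cite{HY,CCYZ}. Eigenvalues are grouped along chains of resonances, using several scales, in \cite{El01,C2,HP}. Polynomial Fourier weights, and the gain on high modes under a change of scale, occur in the renormalization method of Koch and Lopes Dias \cite{KL}; other weighted Fourier algebras are used for cocycles in \cite{BCL,CC,WY}. The way we make a family of projections orthogonal is classical, and the idea of Section \ref{secrot} is Eliasson's. Our contribution is the simplified iteration built from these.

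\subsection{Definitions and assumptions}

\noindent\textbf{Assumption:} The numbers $0<\kappa<1$ and $\tau\geq\max(1,d-1)$ are fixed, and
\begin{equation}\label{dc}
|\om{m}|\geq\kappa|m|^{-\tau}\quad\text{for all }m\in\Z^d\setminus\{0\},\qquad\text{where } |m|=\textstyle\sum_i|m_i|.
\end{equation}

\noindent\textbf{Notations:} We write $\|\cdot\|$ for the Euclidean operator norm, and $\|U\|_r$ for the largest sup norm of a partial derivative of $U$ of order at most $r$. Conjugation obeys the rules
$$(U^Z)^W=U^{ZW},\qquad (U+V)^Z=U^Z+Z^{-1}VZ.$$
A map $Z$ is \textit{periodic up to sign} if $Z(\cdot+p)=\pm Z$ for each $p\in\Z^d$; then $ZUZ^{-1}$ and $U^Z$ are defined on $\T^d$ whenever $U$ is. For $m\in\frac12\Z^d$ we put
$$e_m(\theta)=e^{2\pi i\langle m,\theta\rangle},\qquad R_m(\theta)=e^{2\pi\langle m,\theta\rangle J},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

\Def Fix an integer $s\geq1$. For a matrix-valued function $U=\sum_m\hat U(m)e_m$ on $2\T^d$ and a real number $N\geq1$, let
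$$|U|_N=\sum_{m\in\frac12\Z^d}\Big(1+\frac{|m|}{N}\Big)^s\|\hat U(m)\|,\qquad T_NU=\sum_{|m|\leq N}\hat U(m)e_m.$$

\noindent
The letter $C$ denotes constants depending only on $n,d,\kappa,\tau,s$. For $M\geq N$ and $0\leq r\leq s$,
\begin{gather}
|UV|_N\leq|U|_N|V|_N,\qquad |U|_M\leq|U|_N,\label{alg}\\
|U-T_MU|_M\leq(2N/M)^s|U|_N,\label{tail}\\
\|U\|_r\leq(2\pi N)^r|U|_N,\qquad |U|_N\leq C\|U\|_{s+d+1}.\label{comp}
\end{gather}
Indeed, the weight is submultiplicative in $m$ and non-increasing in $N$, which gives \eqref{alg}. For $|m|>M$ we have $1+|m|/M\leq(2N/M)(|m|/N)$, which gives \eqref{tail}. Finally, \eqref{comp} follows from termwise differentiation and from $\|\hat U(m)\|\leq C(1+|m|)^{-s-d-1}\|U\|_{s+d+1}$.

\section{A lemma on resonances and the inductive step}

We shall use twice the following fact. If all eigenvalues of an operator $L$ on a Hermitian space of dimension $p$ have modulus at least $\delta>0$, then
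\begin{equation}\label{inv}
\|L^{-1}\|\leq\|L\|^{p-1}\delta^{-p}.
\end{equation}
This holds because the product of the singular values of $L$ is $|\det L|\geq\delta^p$.

\begin{lem}\label{labels}
Let $M$ be large enough in terms of $n,\kappa,\tau$, and put $\eta=M^{-\tau-1}$, $K=(M/\eta)^{n^2}$. Let $A\in\g$ with $\|A\|\leq M$. One can give each eigenvalue $\lambda$ of $A$ a label $\ell(\lambda)\in\frac12\Z^d$, and find $S\in G$, such that:
\begin{enumerate}
\item The labels differ by integer vectors, and each label $\nu$ satisfies $|\nu|\leq nM$ and $|\om{\nu}|\leq nM$. If $\lambda,\mu$ are eigenvalues and
\begin{equation}\label{res}
|\lambda-\mu-2\pi i\om{m}|<\eta,\qquad m\in\Z^d,\quad |m|\leq M,
\end{equation}
then $m=\ell(\lambda)-\ell(\mu)$.
\item $\|S^{\pm1}\|\leq K$, and $\tilde A=S^{-1}AS$ satisfies $\|\tilde A\|\leq M$. For each label $\nu$, the spectral projection $P_\nu$ of $\tilde A$ associated with the eigenvalues labelled $\nu$ is orthogonal.
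\item The function $\Psi=\sum_\nu e_\nu P_\nu$ has values in $G$.
\end{enumerate}
Moreover, if $G=SL(2,\R)$, then either $S=\Psi=Id$, or there are $\alpha\in\R$ and a label $\nu\neq0$ with
\begin{equation}\label{real}
\tilde A=\alpha J,\qquad \Psi=R_\nu,\qquad |\alpha-2\pi\om{\nu}|<\eta/2.
\end{equation}
\end{lem}

\dem $\bullet$ \textit{The labels:} Whenever \eqref{res} holds, draw an arrow marked $m$ from $\mu$ to $\lambda$. There is then a reverse arrow marked $-m$, and $|\om{m}|\leq M$ because $|\lambda-\mu|\leq2M$. The sum $q$ of the marks along a closed path of length at most $2n$ satisfies
$$|q|\leq2nM,\qquad 2\pi|\om{q}|<2nM^{-\tau-1}.$$
For large $M$, \eqref{dc} forces $q=0$. Choose a root in each connected component, and let $\ell(\lambda)$ be the sum of the marks along a path of length less than $n$ from the root to $\lambda$. An arrow from $\mu$ to $\lambda$ forms, with the paths chosen for $\mu$ and $\lambda$, a closed path of length less than $2n$. This proves item 1.

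For the groups $SL(2,\C)$, $SL(2,\R)$ and $O(2)$ the spectrum is $\{\pm\lambda\}$. In these cases we subtract $\frac12(\ell(\lambda)+\ell(-\lambda))$ from the labels. Item 1 is preserved, and now $\ell(-\lambda)=-\ell(\lambda)$.

\step{The matrix $S$} Let $Q_\nu$ be the spectral projection of $A$ associated with the label $\nu$. By item 1 with $m=0$, eigenvalues with different labels are at least $\eta$ apart. Integrate $(z-A)^{-1}$ over the boundary of the union of the discs of radius $\eta/2$ centred at the eigenvalues labelled $\nu$. This contour has length at most $n\pi\eta$ and stays at distance at least $\eta/2$ from the spectrum, so \eqref{inv} gives $\|Q_\nu\|\leq n(6M/\eta)^{n-1}$. Put
$$H=\sum_\nu Q_\nu^*Q_\nu,\qquad S=(\det H)^{1/(2n)}H^{-1/2}.$$
Since $\sum Q_\nu=Id$, we have $\langle Hx,x\rangle=\sum\|Q_\nu x\|^2\geq\|x\|^2/n$. Hence, for large $M$,
$$\|S^{\pm1}\|\leq(\|H\|\,\|H^{-1}\|)^{1/2}\leq n\max_\nu\|Q_\nu\|\leq K.$$
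From $HQ_\nu=Q_\nu^*Q_\nu$ we see that $P_\nu=H^{1/2}Q_\nu H^{-1/2}$ is self-adjoint. Since $A$ commutes with each $Q_\nu$, we have $\langle HAx,Ax\rangle\leq\|A\|^2\langle Hx,x\rangle$, that is, $\|\tilde A\|\leq\|A\|$.

\step{The groups} It remains to show that $S$ and $\Psi$ have values in $G$. In all cases $\det S=1$ and $\Psi$ is unitary, and $S=Id$ if $A$ is normal. This settles $GL(n,\C)$ and $U(n)$. For the other three groups, either $\ell=0$ and $S=\Psi=Id$, or there are two labels $\pm\nu\neq0$ with projections of rank one. Then $\det\Psi=1$, which settles $SL(2,\C)$.

Suppose finally that $\g$ is $sl(2,\R)$ or $o(2)$ and that $\ell\neq0$. The eigenvalues are then joined by an arrow with a non-zero mark $m$. If they were real, \eqref{res} would give $2\pi|\om{m}|<\eta$, contrary to \eqref{dc}. So they are imaginary, $Q_{-\nu}=\overline{Q_\nu}$, and $S$ is real. The matrix $\tilde A$ is real, with imaginary eigenvalues and orthogonal eigenlines, so $\tilde A=\alpha J$. With $\nu=\ell(i\alpha)$ we get $J=i(P_\nu-P_{-\nu})$, so that $\Psi=R_\nu$ has values in $SO(2)$. The arrow from $-i\alpha$ to $i\alpha$ is marked $2\nu$, which gives \eqref{real}. $\Box$

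\bigskip\noindent
From now on, $a$ is the least integer greater than $5n^2(\tau+2)$. For any constant $C$, we thus have $CK^5\leq M^a$ when $M$ is large.

\begin{prop}\label{iter}
Let $s\geq3a$. There is $N_*\geq4$, depending only on $n,d,\kappa,\tau,s$, with the following property. Let $N\geq N_*$ and $M=N^{3/2}$, and let $A\in\g$ and $F:\T^d\to\g$ satisfy
$$\|A\|\leq M,\qquad |F|_N\leq(N/M)^s.$$
Then there are $A'\in\g$, $F':\T^d\to\g$ and a smooth $Z:2\T^d\to G$, periodic up to sign, such that $(A+F)^Z=A'+F'$ and
$$\|A'\|\leq M^{3/2},\qquad |Z^{\pm1}|_M\leq M^a,\qquad |F'|_M\leq M^a(N/M)^s|F|_N.$$
Moreover $Z=Se^Y\Psi$, where $S,\Psi$ are given by Lemma \ref{labels} and $Y:\T^d\to\g$ satisfies $|Y|_N\leq M^a|F|_N\leq1$.
\end{prop}

\dem Put $\epsilon=|F|_N$, so that $\epsilon\leq M^{-s/3}\leq M^{-a}$. Conjugation by $S$ turns $A+F$ into $\tilde A+U$, where $U=S^{-1}FS$ and $|U|_N\leq K^2\epsilon$. By Lemma \ref{labels}, $\Psi$ commutes with $\tilde A$, is periodic up to sign, and satisfies
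\begin{equation}\label{psi}
|\Psi^{\pm1}|_M\leq n(1+n)^s.
\end{equation}

\step{The linearized equation} The truncation $T_MU$ is the sum of the blocks $P_\nu\hat U(m)P_{\nu'}e_m$, with $m\in\Z^d$ and $|m|\leq M$. The map $W\mapsto\Psi^{-1}W\Psi$ multiplies such a block by $e_{\nu'-\nu}$, and so makes it constant when $m=\nu-\nu'$. Let $\Gamma\in\g$ be the mean value of $\Psi^{-1}(T_MU)\Psi$. Then
\begin{equation}\label{split}
T_MU=\Psi\Gamma\Psi^{-1}+V,
\end{equation}
where $V$ is the sum of the blocks with $m\neq\nu-\nu'$. Thus $V$ has values in $\g$, and $\|\Gamma\|+|V|_N\leq CK^2\epsilon$. We solve
\begin{equation}\label{hom}
\partial_\omega Y-[\tilde A,Y]=V
\end{equation}
block by block. This means inverting $L=2\pi i\om{m}-[\tilde A,\cdot\,]$ on the space $P_\nu\, gl(n,\C)P_{\nu'}$, to which we give the Hilbert--Schmidt norm. The eigenvalues of $L$ are the numbers $2\pi i\om{m}-\lambda+\mu$ with $\ell(\lambda)=\nu$ and $\ell(\mu)=\nu'$. Since $m\neq\nu-\nu'$, they have modulus at least $\eta$. If $|\om{m}|\leq M$, then $\|L^{-1}\|\leq CK$ by \eqref{inv}. Otherwise $\|L^{-1}\|\leq1$, because $[\tilde A,\cdot\,]$ has norm at most $2M$. We obtain a trigonometric polynomial $Y$ with
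$$|Y|_N\leq CK^3\epsilon\leq M^a\epsilon\leq1.$$
We may assume that $Y$ has values in $\g$, by taking its traceless, real or skew-Hermitian part as the definition of $\g$ requires. These operations preserve \eqref{hom}, since $\tilde A$ and $V$ have values in $\g$, and each at most doubles $|Y|_N$.

\step{Conjugation by $e^Y$} By \eqref{hom},
$$\frac{d}{dt}\tilde A^{\,e^{tY}}=e^{-tY}\big([\tilde A,Y]-\partial_\omega Y\big)e^{tY}=-e^{-tY}Ve^{tY}.$$
Integrating over $[0,1]$ and using \eqref{split}, we get $(\tilde A+U)^{e^Y}=\tilde A+\Psi\Gamma\Psi^{-1}+E$, where
$$E=(U-T_MU)+(e^{-Y}Ue^Y-U)-\int_0^1(e^{-tY}Ve^{tY}-V)\,dt.$$
The first term is estimated by \eqref{tail}. By \eqref{alg}, the other two have norm at most $C|Y|_N(|U|_N+|V|_N)$. As $\epsilon\leq(N/M)^s$, it follows that
\begin{equation}\label{err}
|E|_M\leq CK^2(N/M)^s\epsilon+CK^5\epsilon^2\leq CK^5(N/M)^s\epsilon.
\end{equation}

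\step{Conjugation by $\Psi$} For $Z=Se^Y\Psi$ we now have $(A+F)^Z=A'+F'$, with
$$A'=\tilde A^\Psi+\Gamma=\tilde A-2\pi i\sum_\nu\om{\nu}P_\nu+\Gamma,\qquad F'=\Psi^{-1}E\Psi.$$
Both have values in $\g$, and $F'$ is defined on $\T^d$. Lemma \ref{labels}, \eqref{psi} and \eqref{err} give
$$\|A'\|\leq CM,\qquad |Z^{\pm1}|_M\leq CK,\qquad |F'|_M\leq CK^5(N/M)^s\epsilon.$$
These imply the stated bounds if $N_*$ is large enough. $\Box$

\section{Almost reducibility}

We prove Theorem \ref{main} in the following quantitative form.

\begin{thm}\label{quant}
Let $D=9a+d+2$, $k\geq k_0=D+1$ and $s=k-d-1$. Let $A\in\g$, $N_0=\max(N_*,\|A\|)$ and $N_{j+1}=N_j^{3/2}$. There is $\epsilon_0>0$, depending only on $n,d,\kappa,\tau,k,\|A\|$, such that for every $F\in C^k(\T^d,\g)$ with $\|F\|_k\leq\epsilon_0$ and every $j\geq0$ there exist
\begin{itemize}
\item a smooth map $B_j:2\T^d\to G$, periodic up to sign,
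\item a matrix $A_j\in\g$ and a function $F_j:\T^d\to\g$,
\end{itemize}
such that $(A+F)^{B_j}=A_j+F_j$ and
\begin{equation}\label{ind}
\|A_j\|\leq N_{j+1},\qquad |B_j^{\pm1}|_{N_j}\leq N_j^{3a},\qquad |F_j|_{N_j}\leq N_j^{3a-s}.
\end{equation}
The functions $\bar A_j=A+F-B_jF_jB_j^{-1}$ are reducible to $A_j$ by $B_j$. In $C^{k-D}(\T^d,\g)$ one has $\bar A_j\to A+F$ and $F_j\to0$.
\end{thm}

\dem $\bullet$ \textit{First step:} Take $B_0=Id$, $A_0=A$ and $F_0=F$. By \eqref{comp} we have $|F|_{N_0}\leq C\|F\|_k$, so \eqref{ind} holds for $j=0$ if $\epsilon_0=C^{-1}N_0^{3a-s}$.

\step{Induction step} Assume \eqref{ind} and write $N=N_j$, $M=N_{j+1}$. Since $s\geq6a$, we have $|F_j|_N\leq N^{-s/2}=(N/M)^s$. Proposition \ref{iter} gives a map $Z_j$ conjugating $A_j+F_j$ to some $A_{j+1}+F_{j+1}$ with $\|A_{j+1}\|\leq N_{j+2}$. Put $B_{j+1}=B_jZ_j$. As $N^{3a}=M^{2a}$,
$$|B_{j+1}^{\pm1}|_M\leq N^{3a}M^a=M^{3a},\qquad |F_{j+1}|_M\leq M^a(N/M)^sN^{3a-s}=M^{3a-s}.$$

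\step{Conclusion} The function $\bar A_j$ maps $\T^d$ to $\g$, and $\bar A_j^{B_j}=(A+F)^{B_j}-F_j=A_j$. Let $r=k-D=s-9a-1$. By \eqref{alg}, \eqref{comp} and \eqref{ind}, both $\|B_jF_jB_j^{-1}\|_r$ and $\|F_j\|_r$ are at most
$$(2\pi N_j)^rN_j^{9a-s}=(2\pi)^rN_j^{-1},$$
which tends to $0$. This proves Theorems \ref{quant} and \ref{main}. $\Box$

\section{Application to the fibered rotation number}\label{secrot}

Let $G=SL(2,\R)$. For a continuous $U:\T^d\to sl(2,\R)$, the \textit{fibered rotation number} $\rho(U)$ is the mean angular velocity of $X^t(\theta)\phi$ as $t\to+\infty$, where $\phi\in\R^2\setminus\{0\}$. It exists, does not depend on $\theta$ or $\phi$, and is continuous in $U$ for the $C^0$ topology (see \cite{JM,H} and the appendix of \cite{El92}).

Every continuous $Z:2\T^d\to SL(2,\R)$ is homotopic to $R_q$ for a unique $q\in\frac12\Z^d$. We call $q$ the degree of $Z$; it is additive under products. The definition of $\rho$ gives
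\begin{equation}\label{rho}
\rho(U)=\rho(U^Z)+2\pi\om{\deg Z},\qquad |\rho(\alpha J+U)-\alpha|\leq\|U\|_0.
\end{equation}

\bigskip\noindent
\textbf{Proof of Theorem \ref{rot}:} We keep the notation of the previous proof, and write $Z_j=S_je^{Y_j}\Psi_j$. By Lemma \ref{labels}, $\Psi_j=R_{\nu_j}$ with $|\nu_j|\leq2N_{j+1}$, and $S_j=Id$ if $\nu_j=0$. Call the step $j$ \textit{resonant} if $\nu_j\neq0$. The degree of $B_j$ is $q_j=\nu_0+\dots+\nu_{j-1}$, and $|q_j|\leq4N_j$.

\step{There are finitely many resonant steps} Let $j$ be resonant and $M=N_{j+1}$. By \eqref{real}, the map $B_jS_j$, of degree $q_j$, conjugates $A+F$ to $\alpha J+S_j^{-1}F_jS_j$, where
$$|\alpha-2\pi\om{\nu_j}|<\eta/2,\qquad \|S_j^{-1}F_jS_j\|_0\leq K^2M^{-a}\leq\eta/2.$$
Therefore, by \eqref{rho},
\begin{equation}\label{close}
|\rho-2\pi\om{q_{j+1}}|<N_{j+1}^{-\tau-1}.
\end{equation}
On the other hand, there is $c>0$ such that, for every $q\in\frac12\Z^d$, the number $\rho-2\pi\om{q}$ either vanishes or has modulus at least $c(1+|q|)^{-\tau}$. This follows from \eqref{dcrho} in the diophantine case and from \eqref{dc} in the rational case. Comparing with \eqref{close}, we find that $\rho=2\pi\om{q_{j+1}}$ for every large resonant $j$. If $j<j'$ were two large consecutive resonant steps, the non-zero vector $\nu_{j'}=q_{j'+1}-q_{j+1}$ would be orthogonal to $\omega$, which is impossible.

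\step{Convergence} For large $j$ we thus have $B_{j+1}=B_je^{Y_j}$, and so
$$|B_{j+1}-B_j|_{N_j}\leq2|B_j|_{N_j}|Y_j|_{N_j}\leq2N_j^{3a}N_{j+1}^aN_j^{3a-s}\leq2N_j^{9a-s}.$$
By \eqref{comp}, $\|B_{j+1}-B_j\|_r\leq CN_j^{-1}$. Hence $B_j$ converges in $C^r(2\T^d,SL(2,\R))$ to a map $B$. As $r\geq1$, the function $A_\infty=(A+F)^B$ is the uniform limit of $A_j+F_j$. It is constant because $F_j\to0$.

\step{The period} Let $q$ be the eventual value of $q_j$. Then $\deg B=q$, and $B(\cdot+p)=e_q(p)B$ for $p\in\Z^d$. If $A_\infty$ has non-zero imaginary eigenvalues, choose $S\in SL(2,\R)$ with $S^{-1}A_\infty S\in\R J$. Then $BSR_{-q}$ is defined on $\T^d$ and reduces $A+F$. Otherwise $\rho(A_\infty)=0$, so $\rho=2\pi\om{q}$. Under \eqref{dcrho} this forces $q=0$, and in the rational case it forces $q=m_0$. So if \eqref{dcrho} holds or $m_0\in\Z^d$, the map $B$ itself is defined on $\T^d$. $\Box$

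\bigskip
\rem Theorem \ref{rot} fails if \eqref{dcrho} is assumed only for $m\in\Z^d$. The following Baire argument, of Anosov--Katok type, shows this; it is not used in the proofs above.

Take $\omega=(1,\sqrt2)$ and $\tau=1$. There are $c_1,c_2>0$ and vectors $p_i\in\Z^2\setminus\{0\}$, with $|p_i|\to\infty$, such that $|\om{v}|\geq c_1/|v|$ on $\frac12\Z^2\setminus\{0\}$ and $|\om{p_i}|\leq c_2/|p_i|$. For $v\in(\frac12,0)+\Z^2$ it follows that
\begin{equation}\label{shift}
|\om{v+p_i}|\geq\max\Big(\frac{c_1}{|v|}-\frac{c_2}{|p_i|},\ \frac{c_1}{|v|+|p_i|}\Big)\geq\frac{2\gamma}{|v|},
\end{equation}
with $0<\gamma\leq c_1/2$ independent of $v$ and $i$. Let $\Lambda$ be the set of $q\in(\frac12,0)+\Z^2$ such that $|\om{q-m}|>\gamma/|m|$ for all $m\in\Z^2\setminus\{0\}$. It contains $(\frac12,0)$. If $q\in\Lambda$, then $q+p_i\in\Lambda$ for large $i$. Indeed, \eqref{shift} with $v=q-m$ deals with all but finitely many $m$, uniformly in $i$, and $\om{p_i}\to0$ deals with the rest.

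Consider the functions $U:\T^2\to sl(2,\R)$ with $U^B=0$ for some smooth $B$, periodic up to sign, whose degree lies in $\Lambda$. Let $\mathcal X$ be their closure in $C^k$. It contains $\pi J$, and by continuity of $\rho$ all its elements satisfy \eqref{dcrho} for integer $m$. Given such $U,B$ and any $S\in SL(2,\R)$, put
$$U_i=U+2\pi\om{p_i}\,BSJS^{-1}B^{-1}.$$
Then $BSR_{p_i}$ conjugates $U_i$ to $0$, so $U_i\in\mathcal X$ for large $i$. Moreover $U_i\to U$ and $\rho(U_i)\neq\rho(U)$, and the cocycle of $U_i$ satisfies $\sup_t\|X^t(0)\|\geq\|S\|^2/\|B\|_0^2$. Hence the countably many closed sets
$$\{\textstyle\sup_t\|X^t(0)\|\leq l\}\quad(l\in\mathbb N),\qquad\{\rho=2\pi\om{q}\}\quad(q\in\tfrac12\Z^2)$$
have empty interior in $\mathcal X$. By Baire's theorem, $\pi J$ is a $C^k$ limit of elements of $\mathcal X$ lying in none of them. Such an element is not reducible: by \eqref{rho} the constant would have non-zero rotation number, and the cocycle would then be bounded.

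\end{document}
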